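\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cited}{Theorem}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Pr}{\mathbb{P}}

\title{The width of the critical window\\ in the Ramsey--Tur\'an problem for even cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $K_4$-free graph with $n$ vertices and at least $n^2/8$ edges has an
independent set of size $\Omega\big(n\sqrt{\log\log n/\log n}\big)$. This improves the bound
$\Omega(n\log\log n/\log n)$ of Fox, Loh and Zhao and matches their construction up to a factor
$O(\log\log n)$. The least possible independence number is therefore $n(\log n)^{-1/2+o(1)}$.
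We prove the analogous result for every even clique. Both follow from a negative second-order
term that we add to the Ramsey--Tur\'an bound of L\"uders and Reiher.
\end{abstract}

\section{Introduction}

Let $\RT(n,H,m)$ be the maximum number of edges in an $H$-free graph $G$ on $n$ vertices with
independence number $\alpha(G)\le m$. (Requiring $\alpha(G)<m$, as in \cite{FLZ}, makes no
difference to our results.) Logarithms are natural. For $r\ge2$ put
\[
\rho_r=\frac{3r-5}{3r-2},\qquad f_r(n,m)=\rho_r\frac{n^2}{2}+\frac{m(n-m)}{2}.
\]
Szemer\'edi \cite{Sz} and Bollob\'as and Erd\H{o}s \cite{BE} for $r=2$, and Erd\H{o}s, Hajnal,
S\'os and Szemer\'edi \cite{EHSS} for all $r$, proved that
$\RT(n,K_{2r},o(n))=(\rho_r+o(1))n^2/2$. Let $\tau_r(n)$ be the least independence number of a
$K_{2r}$-free graph with $n$ vertices and at least $\rho_rn^2/2$ edges. The problem of
estimating $\tau_2(n)$, where the number of edges is $n^2/8$, goes back to \cite{BE}.

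\subsection*{Previous results}
Fox, Loh and Zhao \cite[Theorem 1.11]{FLZ} proved that
\begin{equation}\label{eq:old}
c\,n\,\frac{\log\log n}{\log n}\le\tau_2(n)\le C\,n\,\frac{(\log\log n)^{3/2}}{(\log n)^{1/2}},
\end{equation}
and that $\RT(n,K_4,m)\le n^2/8+3mn/2$ when $m/n$ is below an absolute constant. They asked for
an extension of their results to all even cliques. L\"uders and Reiher \cite{LR} sharpened and
extended the last bound to
\begin{equation}\label{eq:LR}
\RT(n,K_{2r},m)\le f_r(n,m)\qquad(m\le\gamma_rn),
\end{equation}
which is tight up to $o(n^2)$ when $m/n$ is a small constant. Csaba \cite{Cs} gave a
regularity-free proof for $r=2$, with an explicit $\gamma_2$ and an additive error $n/8$. For
much smaller $m$, namely $m=ne^{-\omega(\sqrt{\log n})}$, Sudakov \cite{Su} showed that
$\RT(n,K_4,m)=o(n^2)$. To our knowledge, neither bound in \eqref{eq:old} had been improved.

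\subsection*{New results}
Put
\[
\theta(n,m)=\sqrt{\frac{\log\log n+\log(n/m)}{\log n}}.
\]

\begin{theorem}\label{thm:main}
For every $r\ge2$ there are $c,\gamma>0$ such that, for all large $n$ and all integers
$1\le m\le\gamma n$, every $K_{2r}$-free graph $G$ on $n$ vertices with $\alpha(G)\le m$ satisfies
\begin{equation}\label{eq:main}
e(G)\le f_r(n,m)-c\,\theta(n,m)\,n^2 .
\end{equation}
\end{theorem}

This strengthens \eqref{eq:LR} and determines the exponent of $\log n$ in \eqref{eq:old}.

\begin{corollary}\label{cor:main}
Fix $r\ge2$ and $A>0$. There are $c,C,\gamma>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] $\displaystyle c\,\frac{(\log\log n)^{1/2}}{(\log n)^{1/2}}\le\frac{\tau_r(n)}{n}
\le C\,\frac{(\log\log n)^{3/2}}{(\log n)^{1/2}}$.
\item[(b)] If $n/(\log n)^A\le m\le\gamma n$, then
\[
c\,\frac{(\log\log n)^{1/2}}{(\log n)^{1/2}}\le\frac{f_2(n,m)-\RT(n,K_4,m)}{n^2}
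\le C\,\frac{(\log\log n)^{3/2}}{(\log n)^{1/2}}.
\]
\end{enumerate}
\end{corollary}

The left inequalities are new; the right ones come from the construction in \cite{FLZ}.
Throughout the range in (b), which includes $m=n/\log n$ as well as linear $m$, we obtain
\[
\RT(n,K_4,m)=\frac{n^2}{8}+\frac{m(n-m)}{2}-\frac{n^2}{(\log n)^{1/2+o(1)}}.
\]

We do not close the remaining factor $\log\log n$. We do obtain the exact order for a natural
relaxation. Call a graph \emph{$m$-admissible} if its independence number is at most $m$ and
any two adjacent vertices have at most $m$ common neighbours. A $K_4$-free graph with
$\alpha(G)\le m$ is $m$-admissible, since the common neighbourhood of an edge is independent.

\begin{theorem}\label{thm:book}
There are $c,\gamma>0$ such that the following hold for large $n$ and $1\le m\le\gamma n$.
\begin{enumerate}
\item[(a)] Every $m$-admissible graph on $n$ vertices has at most
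$f_2(n,m)-c\,\theta(n,m)n^2$ edges.
\item[(b)] If $m\ge2n\sqrt{\log\log n/\log n}$, then some $m$-admissible graph on $n$ vertices
has at least $f_2(n,m)-3n^2\sqrt{\log\log n/\log n}$ edges.
\end{enumerate}
\end{theorem}

Thus the least $m$ for which an $m$-admissible graph can have $n^2/8$ edges is
$\Theta\big(n\sqrt{\log\log n/\log n}\big)$. Any improvement in the order of our lower bound on
$\tau_2(n)$ must use $K_4$-freeness for more than a bound on the codegrees of edges.

\paragraph{Method.}
A nearly extremal $K_4$-free graph splits into two halves, and adjacent vertices in one half
typically have almost complementary neighbourhoods in the other. If the relative error is
$\eps$, the odd-girth argument of \cite{FLZ} gives an independent set of size
$\Omega(n^{1-O(\eps)})$. In Section~\ref{sec:key} we obtain $\Omega(n^{1-O(\eps^2)})$. In
Section~\ref{sec:four} we show that, once vertices of very high degree are set aside, both
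$\eps$ and the independence ratio of a half are $O\big((f_2(n,m)-e(G))/n^2\big)$.
Section~\ref{sec:even} reduces larger cliques to $K_4$, and Section~\ref{sec:con} contains the
constructions.

We write $N(v)$ for the neighbourhood of $v$, $d_S(v)=|N(v)\cap S|$, and $\delta(G)$ for the
minimum degree.

\section{Nearly antipodal labellings}\label{sec:key}

For $\eps\le c/\sqrt{\log N}$, the next lemma gives an independent set of linear size. That case
is a form of the structure theorem of Arora, Rao and Vazirani \cite{ARV} (see also Lee
\cite{Lee}), whose antipodal versions appear in \cite{ACMM,Ka}. We need larger $\eps$ as well,
and give a direct proof.

\begin{lemma}\label{lem:key}
Let $H$ be a graph on $N\ge2$ vertices, and let $\eps\ge0$ and $d\ge1$. Suppose that each vertex
$x$ has a label $\sigma_x\in\{-1,1\}^d$, and that the labels of adjacent vertices agree in at
most $\eps d$ coordinates. Then $\alpha(H)\ge\frac1{30}N^{1-64\eps^2}$.
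\end{lemma}

\begin{proof}
Let $v_x=\sigma_x/\sqrt d$ and $\Omega=\{\pm v_x:x\in V(H)\}$. For $u,z\in\Omega$ put
\[
D(u,z)=\|u-z\|_2^2=2-2\ip uz .
\]
This is $4/d$ times the Hamming distance, so $D$ satisfies the triangle inequality. For every
edge $xx'$ we have $D(v_x,-v_{x'})\le4\eps$. Set $\kappa=2\sqrt{\log N}$ and
$\lambda=4\kappa\eps$. For $g\in\mathbb R^d$ define
\[
\Phi(u,g)=\max_{z\in\Omega}\big(\ip gz-\kappa D(u,z)\big),\qquad
\phi_x(g)=\Phi(v_x,g)-\Phi(-v_x,g).
\]
The triangle inequality gives $|\Phi(u,g)-\Phi(u',g)|\le\kappa D(u,u')$. Hence, for every edge
$xx'$,
\[
\phi_x(g)+\phi_{x'}(g)
=\big[\Phi(v_x,g)-\Phi(-v_{x'},g)\big]+\big[\Phi(v_{x'},g)-\Phi(-v_x,g)\big]\le2\lambda .
\]
So $I(g)=\{x:\phi_x(g)>\lambda\}$ is independent for every $g$.

Now let $g$ be a standard Gaussian vector. Fix $x$, write $u=v_x$, and define
\[
\Psi(g)=\max_{z\in\Omega:\ D(u,z)\le1}\big(\ip gz-\kappa D(u,z)\big),\qquad
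\psi(g)=\Psi(g)-\Psi(-g).
\]
If $\Phi(u,g)\ne\Psi(g)$, then some $z$ with $D(u,z)>1$ gives a larger value than $u$ does, that
is, $\ip g{z-u}>\kappa D(u,z)$. The left side is a centred Gaussian of variance $D(u,z)$, so for
each such $z$ this has probability at most $e^{-\kappa^2D(u,z)/2}\le N^{-2}$. The same applies
to $-g$. Since $\Phi(-u,g)=\Phi(u,-g)$ and $|\Omega|\le2N$, we get
\begin{equation}\label{eq:local}
\Pr\big(\phi_x(g)\ne\psi(g)\big)\le4/N .
\end{equation}

Every $z$ in the definition of $\Psi$ has $\ip uz\ge1/2$. Thus $\Psi(w+tu)\ge\Psi(w)+t/2$ for all
$w\in\mathbb R^d$ and $t\ge0$. Applying this at $w$ and at $-w-tu$ gives
\[
\psi(w+tu)\ge\psi(w)+t\qquad(t\ge0).
\]
Write $g=w+tu$ with $w\perp u$. Then $w$ and $t$ are independent and $t$ is standard normal.
Since $\psi$ is odd and $w$ is symmetrically distributed, $\Pr(\psi(w)\ge0)\ge1/2$. Therefore
\[
\Pr(\psi(g)>\lambda)\ge\frac12\Pr(t>\lambda)
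=\frac1{2\sqrt{2\pi}}\int_0^\infty e^{-(\lambda+s)^2/2}\,ds
\ge\frac{e^{-\lambda^2}}{2\sqrt{2\pi}}\int_0^\infty e^{-s^2}\,ds\ge\frac{e^{-\lambda^2}}6 .
\]
As $\lambda^2=64\eps^2\log N$, this and \eqref{eq:local} give
$\alpha(H)\ge\mathbb E|I(g)|\ge\frac16N^{1-64\eps^2}-4$. The lemma follows because
$5\alpha(H)\ge\alpha(H)+4$.
\end{proof}

\section{Reduction to large minimum degree}

We will use the fact that $\theta(n',m)\ge\theta(n,m)/2$ whenever $m\le n'\le n$,
$n'=\Omega(n)$ and $n$ is large.

\begin{lemma}\label{lem:mindeg}
Fix $r\ge2$ and $0<\nu<1$. For each $m\ge1$ let $\mathcal G_m$ be a class of graphs closed under
taking induced subgraphs. Suppose that, for some $c,\gamma\in(0,1)$, inequality \eqref{eq:main}
holds for all large $n$, all $m\le\gamma n$ and all $n$-vertex $G\in\mathcal G_m$ with
$\delta(G)\ge(\rho_r-\nu)n$. Then, with smaller $c,\gamma>0$, it holds without the degree
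condition.
\end{lemma}

\begin{proof}
Let $G\in\mathcal G_m$ have $n$ vertices, put $n_1=\lfloor\sqrt\nu\,n/2\rfloor$, and assume
$m\le\gamma n_1$. Call $f_r(k,m)-e(G')$ the \emph{deficit} of a $k$-vertex graph $G'$. While the
current graph has $k>n_1$ vertices and a vertex of degree less than $(\rho_r-\nu)k$, delete that
vertex. Since $f_r(k,m)-f_r(k-1,m)\ge\rho_rk$, this lowers the deficit by at least $\nu k$.

If the process stops with $n'>n_1$ vertices, the hypothesis applies to the final graph. So the
deficit of $G$ is at least $c\,\theta(n',m)n'^2\ge c\nu\,\theta(n,m)n^2/8$. Otherwise the final
graph has deficit at least $-n_1^2/2$, so the deficit of $G$ is at least
$\nu(n^2-n_1^2)/2-n_1^2/2\ge\nu n^2/4$. This suffices because $\theta(n,m)\le\sqrt2$.
\end{proof}

\section{Admissible graphs}\label{sec:four}

Here we prove Theorem~\ref{thm:book}(a), which contains the case $r=2$ of
Theorem~\ref{thm:main}. Put $\nu=10^{-4}$ and $\gamma=\nu^{1/\nu}/10$. By
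Lemma~\ref{lem:mindeg}, we may assume throughout this section that $G=(V,E)$ is an
$m$-admissible graph on $n$ vertices, with $n$ large, $m\le\gamma n$ and
$\delta(G)\ge(1/4-\nu)n$.

\subsection{The bipartition}

The next two lemmas follow the outline of Csaba's argument \cite{Cs}.

\begin{lemma}\label{lem:sparse}
Let $A_0,B_0\subseteq V$, not necessarily disjoint. Suppose that $|A_0|\ge n/4$ and
$d_{B_0}(x)\ge\mu n$ for all $x\in A_0$. Then some $B'\subseteq B_0$ with
$|B'|\ge(2\mu-5\nu)n$ induces a graph of maximum degree at most $\nu n$.
\end{lemma}

\begin{proof}
Start with $(A,B)=(A_0,B_0)$. While some $v\in V$ has $d_A(v)\ge\nu|A|$ and $d_B(v)\ge\nu n$,
replace $(A,B)$ by $(A\cap N(v),B\setminus N(v))$. There are at most $1/\nu$ steps, so at the
end $|A|\ge\nu^{1/\nu}n/4>2m$. A vertex $x$ of the final set $A$ is adjacent to every chosen
$v$, so it loses at most $m$ neighbours in $B$ at each step. Thus $d_B(x)\ge\mu n-m/\nu$.

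Let $B'=\{v\in B:d_A(v)\ge\nu|A|\}$. Since the process has stopped, $G[B']$ has maximum degree
at most $\nu n$. Also
\[
\sum_{x\in A}d_{B\setminus B'}(x)=\sum_{v\in B\setminus B'}d_A(v)\le\nu|A|n .
\]
Hence at least $|A|/2>m$ vertices $x\in A$ have $d_{B\setminus B'}(x)\le2\nu n$. Two of them are
adjacent, and their neighbourhoods show that
$|B'|\ge2(\mu n-m/\nu-2\nu n)-m\ge(2\mu-5\nu)n$.
\end{proof}

\begin{lemma}\label{lem:cut}
There is a partition $V=X\cup Y$ with $0.499n\le|X|,|Y|\le0.501n$ in which every vertex has at
least $0.248n$ neighbours on the other side. Neither $G[X]$ nor $G[Y]$ contains $C_3$ or $C_5$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sparse} with $A_0=B_0=V$ and $\mu=1/4-\nu$ to get a set $X_0$. Apply it
again with $A_0=X_0$, $B_0=V\setminus X_0$ and $\mu=1/4-2\nu$ to get a set $Y_0$. These sets are
disjoint, each induces a graph of maximum degree at most $\nu n$, and
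\[
|X_0|\ge(1/2-7\nu)n,\qquad|Y_0|\ge(1/2-9\nu)n .
\]
The set $R=V\setminus(X_0\cup Y_0)$ has size at most $16\nu n$. So each vertex of $X_0$ has at
least $(1/4-18\nu)n\ge0.248n$ neighbours in $Y_0$, and vice versa.

A vertex $v\in R$ has at least $n/9$ neighbours in one of $X_0,Y_0$, say in $Y_0$. If
$d_{X_0}(v)>m$, there is a triangle $vxx'$ with $x,x'\in X_0$. Its three neighbourhoods give
$|Y_0|\ge n/9+2\cdot0.248n-3m>0.501n$, which is false. Thus $d_{X_0}(v)\le m\le\nu n$, and so
$d_{Y_0}(v)\ge(1/4-18\nu)n$. Put such vertices on the side of $X_0$, and the remaining vertices
of $R$, for which the symmetric statement holds, on the side of $Y_0$. This defines $X$ and $Y$.

Suppose that $G[X]$ contains a cycle of length $2j+1$ with $j\in\{1,2\}$. A vertex $y\in Y$ that
is adjacent to both ends of exactly $s$ edges of the cycle has at most $j+s$ neighbours on it.
Summing over $y$ gives $(2j+1)\cdot0.248n\le j\cdot0.501n+(2j+1)m$, which is false. The same
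argument applies to $G[Y]$.
\end{proof}

The following is essentially \cite[Lemma 7.1]{LR}, where $C_7$ is also excluded.

\begin{lemma}\label{lem:odd}
If a graph $H$ contains neither $C_3$ nor $C_5$, then $e(H)\le\alpha(H)^2$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $\alpha=\alpha(H)$, let $v$ have maximum degree
$\Delta$, and let $N_i$ be the set of vertices at distance $i$ from $v$. Both $N_1$ and
$N_2\cup\{v\}$ are independent. Delete these two sets. Every deleted edge meets $N_2\cup\{v\}$,
so at most $\alpha\Delta$ edges are deleted. No remaining vertex has a neighbour in $N_1$, so
the remaining graph has independence number at most $\alpha-\Delta$. Hence
$e(H)\le\alpha\Delta+(\alpha-\Delta)^2\le\alpha^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:book}(a)}

Define the real number $\eps$ by $e(G)=f_2(n,m)-\eps n^2$. Take $X,Y$ from Lemma~\ref{lem:cut},
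and let $a=|X|$ and $b=|Y|$.

\paragraph{Step 1: what the deficit controls.}
Put
\[
I=\{x\in X:d_Y(x)>0.26n\},\qquad J=\{y\in Y:d_X(y)>0.26n\}.
\]
A vertex of $I$ and any other vertex of $X$ have at least $(0.26+0.248-0.501)n>m$ common
neighbours. So the vertices of $I$ are isolated in $G[X]$, and likewise those of $J$ in $G[Y]$.
With $k=m-|I|$ and $k'=m-|J|$, it follows that
\[
1\le\alpha(G[X\setminus I])\le k,\qquad1\le\alpha(G[Y\setminus J])\le k' .
\]
For $x\in X\setminus I$ let $w(x)=(b+m)/2-d_Y(x)$ and $w^+(x)=\max\{w(x),0\}$. Let
$W=\sum_{x\in X\setminus I}w^+(x)$, and let $M$ be the number of non-adjacent pairs in
$I\times Y$. Define $W'$ and $M'$ in the same way with the sides exchanged.

If $xx'$ is an edge of $G[X]$, then $d_Y(x)+d_Y(x')\le b+m$, that is, $w(x)+w(x')\ge0$. Hence
the vertices with $w(x)<0$ form an independent set, and there are at most $k$ of them. Each has
$w(x)\ge-0.02n$. Therefore
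\begin{align*}
e(X,Y)&=|I|b-M+(a-|I|)\frac{b+m}2-\sum_{x\in X\setminus I}w(x)\\
&\le a\,\frac{b+m}2+(m-k)\frac{b-m}2-M-W+0.02kn\\
&=\frac{ab}2+\frac{m(n-m)}2-k\,\frac{b-m}2-M-W+0.02kn .
\end{align*}
Now $ab/2\le n^2/8$ and $(b-m)/2\ge0.24n$. Lemma~\ref{lem:odd} applied to $G[X\setminus I]$
gives $2e(X)\le2k^2\le0.02kn$. Thus
\[
e(X,Y)+2e(X)\le f_2(n,m)-0.2kn-M-W .
\]
Add the symmetric inequality for $Y$. The left sides sum to $2e(G)$, so
\begin{equation}\label{eq:budget}
0.2(k+k')n+M+M'+W+W'\le2\eps n^2 .
\end{equation}
In particular $\eps>0$ and $k,k'\le10\eps n$.

\paragraph{Step 2: a nearly antipodal labelling.}
For $x\in X\setminus I$ let $q(x)=w^+(x)+|J\setminus N(x)|$. By \eqref{eq:budget},
$\sum_xq(x)\le W+M'\le2\eps n^2$. So the set
\[
X^*=\{x\in X\setminus I:q(x)\le10\eps n\}
\]
has size at least $a-m-n/5\ge n/4$. Label $x\in X^*$ by the vector in $\{-1,1\}^{Y\setminus J}$
that equals $1$ exactly on the neighbours of $x$.

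Let $xx'$ be an edge of $G[X^*]$. The number of common non-neighbours of $x,x'$ in $Y$ is at most
\[
b-d_Y(x)-d_Y(x')+m=w(x)+w(x').
\]
At least $|J|-|J\setminus N(x)|-|J\setminus N(x')|$ of their at most $m$ common neighbours lie
in $J$. So the number of their common neighbours in $Y\setminus J$ is at most
\[
k'+|J\setminus N(x)|+|J\setminus N(x')| .
\]
Hence their labels agree in at most $k'+q(x)+q(x')\le30\eps n\le70\eps|Y\setminus J|$
coordinates.

\paragraph{Step 3: conclusion.}
Let $K=64\cdot70^2$. Since $n/4\le|X^*|\le n$, Lemma~\ref{lem:key} yields
\begin{equation}\label{eq:final}
\min\{m,10\eps n\}\ge k\ge\alpha(G[X^*])\ge\frac n{120}\exp(-K\eps^2\log n).
\end{equation}
This gives $K\eps^2\log n\ge\log(n/m)-\log120$. It also gives
$K\eps^2\log n\ge\frac13\log\log n$. Indeed, otherwise $\eps\le\sqrt{\log\log n/\log n}$, while
\eqref{eq:final} implies $\eps\ge(\log n)^{-1/3}/1200$, and these are incompatible for large
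$n$. Adding the first bound to four times the second, we obtain
\[
5K\eps^2\log n\ge\log(n/m)+\log\log n
\]
for large $n$. Thus $\eps\ge\theta(n,m)/\sqrt{5K}$. \qed

\section{Larger even cliques}\label{sec:even}

Fix $r\ge3$. As in \cite{LR}, we first find an approximate partition and then clean it. We use
the following result.

\begin{cited}[L\"uders and Reiher {\cite[Theorem 1.8]{LRw}}]
Let $r\ge3$. Give each pair of a $t$-element set a weight in $\{0,1,2\}$, so that every element
has weighted degree greater than $\frac{14r-24}{7r-5}t$. Suppose that there are no sets
$\emptyset\ne P\subseteq Q$ with $|P|+|Q|=2r$ such that all pairs in $Q$ have positive weight
and all pairs in $P$ have weight $2$. Then the set has a partition $W_1\cup\dots\cup W_r$ in
which all pairs inside a class have weight $0$, and all pairs between $W_1$ and $W_2$ have
weight at most $1$.
\end{cited}

\begin{lemma}\label{lem:rough}
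For every $\eta>0$ there are $\nu,\gamma>0$ such that the following holds for large $n$. Every
$K_{2r}$-free graph $G$ on $n$ vertices with $\alpha(G)\le\gamma n$ and
$\delta(G)\ge(\rho_r-\nu)n$ has a vertex partition $A_1\cup\dots\cup A_r$ with
$e(A_i)\le\eta n^2$ for all $i$, and
\[
e(S,T)\le\tfrac12|S||T|+\eta n^2\qquad\text{for all }S\subseteq A_1,\ T\subseteq A_2 .
\]
\end{lemma}

\begin{proof}
Choose $\nu$, then $\eps$, then $\gamma$ sufficiently small. The degree form of the regularity
lemma \cite[Theorem 1.10]{KS} gives a partition $V_0\cup V_1\cup\dots\cup V_t$ and a spanning
subgraph $G'$ with these properties:
\begin{itemize}
\item $t$ is bounded in terms of $\eps$, $|V_0|\le\eps n$, and $|V_1|=\dots=|V_t|$;
\item each vertex loses at most $(\nu+\eps)n$ neighbours in passing from $G$ to $G'$;
\item in $G'$ the sets $V_1,\dots,V_t$ are independent, and each pair $(V_i,V_j)$ of them is
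$\eps$-regular with density $d_{ij}$ either $0$ or greater than $\nu$.
\end{itemize}
Give $ij$ weight $0$ if $d_{ij}=0$, weight $2$ if $d_{ij}\ge1/2+\nu$, and weight $1$ otherwise.
The weight is at least $2(d_{ij}-\nu)$, so every weighted degree is at least
$2(\rho_r-3\nu-2\eps)t$. This exceeds $\frac{14r-24}{7r-5}t$, because
$2\rho_r=2-\frac6{3r-2}>2-\frac{14}{7r-5}$.

Suppose that sets $P\subseteq Q$ as in the cited theorem exist. We find a $K_{2r}$ by the
argument of \cite{EHSS}. Start with candidate sets $C_i=V_i$ for $i\in Q$. Process the indices
of $Q\setminus P$ first and those of $P$ afterwards. Each step will keep at least a $\nu/2$
fraction of every unprocessed $C_j$, so $|C_j|\ge(\nu/2)^{2r}|V_j|$ throughout. At index $i$,
regularity shows that all but at most $2r\eps|V_i|$ vertices of $C_i$ have at least
$(d_{ij}-\eps)|C_j|$ neighbours in every other unprocessed $C_j$. More than $\gamma n$ vertices
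qualify. Choose one of them if $i\notin P$, and two that are adjacent in $G$ if $i\in P$.
Restrict each unprocessed $C_j$ to the common neighbourhood of the chosen vertices. The fraction
kept is at least $\nu-\eps$ in the first case, and at least $2(1/2+\nu-\eps)-1$ in the second.
We end with a clique of order $|P|+|Q|=2r$, a contradiction.

So the cited theorem applies. Let $A_i=\bigcup_{j\in W_i}V_j$, and add $V_0$ to $A_r$. At most
$(\nu+2\eps)n^2$ edges of $G$ lie outside $G'-V_0$, which bounds $e(A_i)$. For
$S\subseteq A_1$ and $T\subseteq A_2$, regularity gives
$e_{G'}(S,T)\le(1/2+\nu+\eps)|S||T|+\eps n^2$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:clean}
There are $\nu,\gamma>0$ such that the following holds for large $n$. Every $K_{2r}$-free graph
$G$ on $n$ vertices with $\alpha(G)\le\gamma n$ and $\delta(G)\ge(\rho_r-\nu)n$ has a vertex
partition $B_1\cup\dots\cup B_r$ such that every $G[B_i]$ is triangle-free, $G[B_1\cup B_2]$ is
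$K_4$-free, and $|B_1\cup B_2|\ge n/r$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$, $\alpha(G)=o(n)$ and
$\delta(G)\ge(\rho_r-o(1))n$. We work along this sequence, and take partitions from
Lemma~\ref{lem:rough} with $\eta=o(1)$. Put $u=n/(3r-2)$ and $a_i=|A_i|$. Say that $v$
\emph{misses} the vertices outside $N(v)$, including itself. Every vertex misses at most
$3u+o(n)$ vertices.

\emph{Sizes and densities.} Since $e(A_i)=o(n^2)$, we have $a_i\le3u+o(n)$ for all $i$. Hence
$a_1+a_2\ge4u-o(n)$ and $a_1,a_2\ge u-o(n)$. Averaging the number of missed vertices over $A_1$
and over $A_2$ gives
\[
a_1+a_2/2\le3u+o(n),\qquad a_2+a_1/2\le3u+o(n).
\]
Their sum gives $a_1+a_2\le4u+o(n)$. It follows that $a_1,a_2=2u+o(n)$, and that $a_i=3u+o(n)$
for $i\ge3$. The same averaging, over each $A_i$, now shows two things. First, only $o(n^2)$
edges are absent between $A_i$ and $A_j$ whenever $i\ne j$ and $\{i,j\}\ne\{1,2\}$. Second,
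$e(A_1,A_2)\ge a_1a_2/2-o(n^2)$. Subtracting the upper bounds for $e(A_1\setminus S,A_2)$ and
$e(S,A_2\setminus T)$, we get
\begin{equation}\label{eq:quasi}
e(S,T)\ge\tfrac12|S||T|-o(n^2)\qquad\text{uniformly for }S\subseteq A_1,\ T\subseteq A_2 .
\end{equation}
By Markov's inequality there is $\xi=o(1)$ such that all but $o(n)$ vertices are
\emph{typical}, where $v\in A_i$ is typical if it misses at most $\xi n$ vertices of each $A_j$
with $j\ne i$ and $\{i,j\}\ne\{1,2\}$.

\emph{Finding cliques.} Put $\beta=u/100$, and call a vertex set $S$ \emph{rich in $i$} if
$|S\cap A_i|\ge\beta$. For large $n$ we have the following.
\begin{quote}
$(*)$ If $S$ is rich in every $i\in Q\subseteq\{1,\dots,r\}$, then $S$ contains a clique of
order $2|Q|-1$ if $\{1,2\}\subseteq Q$, and of order $2|Q|$ otherwise.
\end{quote}
To see this, discard the atypical vertices of $S$. If $\{1,2\}\subseteq Q$, then by
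\eqref{eq:quasi} some vertex of $S\cap A_1$ has at least $\beta/3>\alpha(G)$ neighbours in
$S\cap A_2$. This gives a triangle, which deals with the indices $1$ and $2$. For each index
$i\in Q$ not yet dealt with, the vertices chosen so far have at least $\beta-o(n)>\alpha(G)$
common neighbours in $S\cap A_i$. Add two adjacent ones. This proves $(*)$.

\emph{The partition.} Let $B_i=\{v:d_{A_i}(v)<\beta\}$. By $(*)$ no neighbourhood is rich in all
$r$ indices, so the sets $B_i$ cover $V(G)$. They are disjoint, since a vertex in two of them
would miss at least $4u-2\beta-o(n)$ vertices. As $e(A_i)=o(n^2)$, we have
$|A_i\setminus B_i|=o(n)$, and so $|B_1\cup B_2|\ge4u-o(n)\ge n/r$. Outside $A_i$, a vertex of
$B_i$ misses at most $2\beta$ vertices if $i\ge3$, and at most $u+2\beta$ vertices if $i\le2$.

For $i\ge3$, the common neighbourhood of a triangle in $B_i$ would be rich in every $j\ne i$. By
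$(*)$ it would contain a $K_{2r-3}$, giving a $K_{2r}$. So $G[B_i]$ is triangle-free.

Let $vv'$ be an edge in $B_1$. For each $j\ge3$, its ends have at least
$a_j-2(u+2\beta)\ge\beta$ common neighbours in $A_j$. So they have fewer than $\beta$ common
neighbours in $A_2$, since otherwise $(*)$ gives a $K_{2r-2}$ in their common neighbourhood.
This has two consequences.
\begin{itemize}
\item Every vertex of $B_1$ has at least $u-3\beta$ neighbours in $A_2$. A triangle in $B_1$
would thus give $a_2\ge3(u-3\beta)-3\beta=2.88u$. So $G[B_1]$ is triangle-free.
\item The numbers of vertices of $A_2$ missed by $v$ and by $v'$ sum to at least
$a_2-\beta\ge2u-2\beta$. So $v$ and $v'$ together miss at most $6\beta$ vertices of
$A_3\cup\dots\cup A_r$.
\end{itemize}
The same holds for $B_2$. A $K_4$ in $B_1\cup B_2$ would therefore have two vertices in each of
$B_1,B_2$, and these four vertices would together miss at most $12\beta$ vertices of
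$A_3\cup\dots\cup A_r$. By $(*)$ their common neighbourhood would contain a $K_{2r-4}$, which is
impossible. So the partition has all the required properties, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r\ge3$]
By Lemma~\ref{lem:mindeg}, we may assume that Lemma~\ref{lem:clean} applies. Let
$n_0=|B_1\cup B_2|\ge n/r$, and let $n_i=|B_i|$ for $i\ge3$. Neighbourhoods in the triangle-free
graph $G[B_i]$ are independent, so $e(B_i)\le mn_i/2$. If $\gamma$ is small enough,
Theorem~\ref{thm:book}(a) applies to $G[B_1\cup B_2]$. Hence
\begin{align*}
e(G)&\le\frac12\Big(n^2-n_0^2-\sum_{i\ge3}n_i^2\Big)+f_2(n_0,m)-c\,\theta(n_0,m)n_0^2
+\sum_{i\ge3}\frac{mn_i}2\\
&=\frac12\Big(n^2-\frac34n_0^2-\sum_{i\ge3}n_i^2\Big)+\frac{m(n-m)}2-c\,\theta(n_0,m)n_0^2 .
\end{align*}
By Cauchy--Schwarz,
$\frac34n_0^2+\sum_{i\ge3}n_i^2\ge n^2/(\frac43+r-2)=(1-\rho_r)n^2$. Also
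$\theta(n_0,m)n_0^2\ge\theta(n,m)n^2/(2r^2)$. This proves \eqref{eq:main}.
\end{proof}

\section{Constructions}\label{sec:con}

We use a version of the densifying step in \cite[Lemma 9.1]{FLZ}. Let $G_0$ have $n_0$ vertices,
split into two equal triangle-free sides, and at least $(1/8-\zeta)n_0^2$ edges, where
$\zeta\ge0$. Add $p$ new vertices to each side, and join each new vertex to the whole enlarged
opposite side. Then add $s$ isolated vertices. Call the result $G$ a \emph{padding} of $G_0$. It
has $n=n_0+2p+s$ vertices. Since $n_0^2/8+pn_0+p^2=f_2(n-s,p)$, for every $m\ge p$ we have
\begin{equation}\label{eq:pad}
e(G)\ge f_2(n,m)-\zeta n^2-(m-p+s)n,\qquad\alpha(G)\le\alpha(G_0)+p+s .
\end{equation}
The neighbourhood of each new vertex is triangle-free, so $G$ is $K_4$-free if $G_0$ is. We may
assume below that $\gamma\le1/5$.

We also need the following quantitative form of the Bollob\'as--Erd\H{o}s construction.

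\begin{cited}[Fox, Loh and Zhao {\cite[Theorem 8.1]{FLZ}}]
There is a constant $C_0$ such that, for $0<\zeta<1$, every integer $h\ge16$ and every even
$n_0\ge(C_0\sqrt h/\zeta)^h$, there is a $K_4$-free graph on $n_0$ vertices with two equal
triangle-free sides, independence number at most $2n_0e^{-\zeta\sqrt h/4}$, and minimum degree
at least $(1/4-2\zeta)n_0$.
\end{cited}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(b) The left inequality follows from Theorem~\ref{thm:main}. For the right one, take
\[
h=\Big\lfloor\frac{\log n}{2\log\log n}\Big\rfloor,\qquad
\zeta=\frac{4(A+1)\log\log n}{\sqrt h},\qquad
p=m-\Big\lceil\frac{3n}{(\log n)^{A+1}}\Big\rceil\ge0 .
\]
Choose $s\in\{0,1\}$ so that $n_0=n-2p-s$ is even. For large $n$ we have
$(C_0\sqrt h/\zeta)^h\le h^h\le\sqrt n\le n_0$. The cited theorem gives a graph $G_0$ with
$\alpha(G_0)\le2n/(\log n)^{A+1}$. By \eqref{eq:pad}, its padding has independence number at
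most $m$ and at least $f_2(n,m)-2\zeta n^2$ edges, as required.

(a) Let $G$ be $K_{2r}$-free with $e(G)\ge\rho_rn^2/2$, and let $m=\alpha(G)$. Either
$m>\gamma n$, or Theorem~\ref{thm:main} gives $mn/2\ge c\,\theta(n,m)n^2$. This proves the left
inequality.

For the right one, let $n_1=\lfloor3n/(3r-2)\rfloor$, $n_0=n-(r-2)n_1$ and
$m=\lceil C'n(\log\log n)^{3/2}/(\log n)^{1/2}\rceil$. If $C'$ is large enough, part (b) with
$A=1$ gives a $K_4$-free graph on $n_0$ vertices with independence number at most $m$ and at
least $n_0^2/8+n$ edges. Take also $r-2$ triangle-free graphs on $n_1$ vertices with
independence number $O(\sqrt n\log n)$, which exist by \cite{Er}. Add all edges between
different ones of these $r-1$ graphs. The result is $K_{2r}$-free, has independence number at
most $m$, and has at least
\[
\tfrac12\big(n^2-\tfrac34n_0^2-(r-2)n_1^2\big)+n=\rho_rn^2/2+n-O(1)
\]
edges.
\end{proof}

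\begin{proof}[Proof of Theorem~\ref{thm:book}(b)]
Let $h=\lfloor\log n\rfloor$ and $\eps=\sqrt{(\log h)/h}$. Let $H$ be the graph on $\{-1,1\}^h$
in which two vectors are adjacent if they agree in at most $\eps h$ coordinates. In each
coordinate, two of any three vectors agree. Since $\eps<1/3$, the graph $H$ is triangle-free.

Let $S\ne\emptyset$ be independent in $H$. The Hamming distance to $S$ is $0$ on $S$ and exceeds
$\eps h$ on $-S$. So it is at least $\eps h/2$ below its mean on all of $S$, or at least
$\eps h/2$ above its mean on all of $-S$. By the bounded differences inequality \cite{McD}, a
$1$-Lipschitz function on the cube deviates from its mean by at least $\lambda$ in a given
direction with probability at most $e^{-2\lambda^2/h}$. Hence
$|S|\le2^he^{-\eps^2h/2}=2^h/\sqrt h$.

Put $p=m-\lceil\eps n\rceil\ge0$. Let $t$ be the largest integer with $n_0:=2h2^ht\le n-2p$, so
that $s:=n-2p-n_0\le n^{0.8}$. Let $X$ and $Y$ be two copies of
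$\{-1,1\}^h\times\{1,\dots,h\}\times\{1,\dots,t\}$, and define $G_0$ on $X\cup Y$ as follows.
\begin{itemize}
\item Within a side, join $(x,i,\ell)$ to $(x',i',\ell')$ if $i=i'$ and $xx'\in E(H)$.
\item Join $(x,i,\ell)\in X$ to $(y,j,\ell')\in Y$ if $x_j=y_i$.
\end{itemize}
Every vertex is adjacent to exactly half of the other side, so $e(G_0)\ge n_0^2/8$. Each side is
triangle-free, with independence number at most $n_0/(2\sqrt h)$. Its maximum degree is
therefore also at most $n_0/(2\sqrt h)$.

Let $G$ be the padding of $G_0$ with these $p$ and $s$. By \eqref{eq:pad} with $\zeta=0$, we
have $\alpha(G)\le n/\sqrt h+p+s\le m$ and $e(G)\ge f_2(n,m)-2\eps n^2$. It remains to check
codegrees. Every common neighbour of the ends of a crossing edge is a same-side neighbour of one
of them, so there are at most $n/\sqrt h\le m$. The ends $(x,i,\ell)$ and $(x',i,\ell')$ of an
edge within a side have no common neighbour on that side. On the other side they have the $p$
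new vertices as common neighbours, and any further common neighbour $(y,j,\ell'')$ must satisfy
$x_j=x'_j$. So they have at most $p+\eps n\le m$ common neighbours. Thus $G$ is $m$-admissible.
\end{proof}

\end{document}
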